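\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pub}{\mathsf{pub}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Dec}{\mathsf{Dec}}
\newcommand{\Emb}{\mathsf{Emb}}
\newcommand{\unif}{\mathrm{unif}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\poly}{poly}

\title{Logarithmic-Size Messages with Negligible Security Error\\ from Planted Clique}
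\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abram, Beimel, Ishai, Kushilevitz and Narayanan (TCC 2023) asked whether $O(\log n)$-bit messages can be secure against all $\poly(n)$-time adversaries when public information is allowed. Their constructions of this size have inverse-polynomial security error, and they reach negligible error only with messages of length $\omega(\log n)$.

We obtain logarithmic size and negligible error at the same time, assuming only that the standard planted clique problem is hard for polynomial-size circuits. Specifically, every function $f:[n]\times[n]\to\{0,1\}$ has a private simultaneous messages protocol with $O(\log n)$-bit messages, and every forbidden-graph access structure on $n$ parties has a secret-sharing scheme with $O(\log n)$-bit shares. Both use polynomially much public information, and both have perfect correctness and negligible security error.

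The two results follow from a scheme that lets each pair among $n$ parties decrypt its own bit using $O(\log n)$-bit keys. Under the Strongish Planted Clique Hypothesis, a version with fixed public parameters has error $n^{-\Omega(\log n)}$ against circuits of size $n^{\Omega(\log n)}$. No scheme for this task with logarithmic keys can withstand larger circuits, up to the constant in the exponent.
\end{abstract}

\section{Introduction}

A secret of $O(\log n)$ bits can be found by exhaustive search in time $\poly(n)$. It may therefore seem that computational assumptions are useless for protocols whose messages are this short. Abram, Beimel, Ishai, Kushilevitz and Narayanan~\cite{ABIKN23} showed that this intuition fails if a dealer may also publish a string of length $\poly(n)$. They asked whether, in this model, messages of size $O(\log n)$ can be secure against every $\poly(n)$-time adversary. In this paper we give a positive answer under the usual cryptographic meaning of security, which requires the adversary's advantage to be negligible.

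\paragraph{Cryptography from Planted Graphs}
The question concerns two well-studied primitives. In a \emph{private simultaneous messages} (PSM) protocol~\cite{FKN94}, Alice and Bob hold inputs $x,y\in[n]$ and correlated randomness. Each sends one message to a referee, who should learn $f(x,y)$ and nothing else. In \emph{forbidden-graph secret sharing}~\cite{SS97}, the parties are the vertices of a graph. Adjacent pairs and all sets of three or more parties can recover a secret bit, and the remaining sets should learn nothing about it.

Abram et al.\ hide a small graph inside a large public random graph, and use the locations of the hidden vertices as keys. Assuming variants of the planted clique conjecture, they obtain $O(\log n)$-bit messages and shares for both primitives.

\paragraph{The Security Error}
These constructions leave the adversary an inverse-polynomial advantage. The reason is that a constant number of hidden locations can be guessed with probability $1/\poly(n)$, and a correct guess exposes a bias in the public graph. The same effect makes the low-degree advantage inverse-polynomial in the analysis of Bogdanov, Jones, Rosen and Zadik~\cite{BJRZ24}. For planted clique itself, counting edges already gives such an advantage.

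Combining independent copies of a scheme reduces the error, but multiplies the message length by the number of copies. Accordingly, \cite{ABIKN23} achieve negligible error only with messages of length $\omega(\log n)$. To our knowledge, negligible error at length $O(\log n)$ was not known for either primitive under any standard assumption.

\subsection*{Planted Clique Hypotheses}

Let $\cG(M,\frac12)$ be the uniform distribution on graphs with vertex set $[M]$. Let $\cG(M,\frac12,\kappa)$ be the distribution obtained by adding a clique on a uniformly random set of $\kappa$ vertices. A circuit \emph{detects $\delta$-cliques on $M$ vertices} if it accepts $\cG(M,\frac12,\lceil M^\delta\rceil)$ with probability at least $2/3$ and accepts $\cG(M,\frac12)$ with probability at most $1/3$.

Our main assumption is the planted clique conjecture~\cite{Jer92,Kuc95}. As is customary in cryptography, we state it for circuits and for all large input lengths.

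\begin{hypothesis}[Planted Clique Hypothesis]\label{hyp:pc}
There is a constant $\delta\in(0,\frac12)$ such that, for every constant $t$ and all sufficiently large $M$, no circuit of size $M^t$ detects $\delta$-cliques on $M$ vertices.
\end{hypothesis}

For our quantitative result we use the corresponding form of a hypothesis of Manurangsi, Rubinstein and Schramm~\cite{MRS21}.

\begin{hypothesis}[Strongish Planted Clique Hypothesis]\label{hyp:spch}
There are constants $\delta\in(0,\frac12)$ and $\beta>0$ such that, for all sufficiently large $M$, no circuit of size $M^{\beta\log M}$ detects $\delta$-cliques on $M$ vertices.
\end{hypothesis}

Both hypotheses only rule out a \emph{constant} advantage, and neither gives the distinguisher any hint about the clique.

\subsection{Our Contributions: Negligible error with logarithmic keys}

\subsubsection{Pairwise encryption}

Our results rest on the following primitive. A \emph{pairwise encryption scheme} for $n$ parties has a randomized algorithm $\Enc$ and a deterministic algorithm $\Dec$. The message $\mu$ consists of one bit $\mu_{xy}$ for every unordered pair of parties. On input $\mu$, the algorithm $\Enc$ outputs a public string $\pub$ and private keys $\key_1,\dots,\key_n$. We require \emph{perfect correctness}: for all $x\neq y$, with probability one,
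\[
\Dec(\pub,x,y,\key_x,\key_y)=\mu_{xy}.
\]
The scheme is \emph{$(c,s,\eps)$-secure} if the following holds for every coalition $C\subseteq[n]$ with $|C|\le c$ and all messages $\mu,\mu'$ that agree on the pairs inside $C$: given $\pub$ and $(\key_x)_{x\in C}$, no circuit of size $s$ distinguishes $\Enc(\mu)$ from $\Enc(\mu')$ with advantage more than $\eps$.

\begin{theorem}\label{thm:main}
Assume Hypothesis~\ref{hyp:pc}. For every constant $c$ there is a polynomial-time pairwise encryption scheme with $O(\log n)$-bit keys that is $(c,n^t,n^{-t})$-secure for every constant $t$ and all sufficiently large $n$.
\end{theorem}

The order of the quantifiers is the point of the theorem: the scheme, and in particular its key length, does not depend on $t$. A stronger assumption gives quasi-polynomial security.

\begin{theorem}\label{thm:strong}
Assume Hypothesis~\ref{hyp:spch}. For every constant $c$ there are $\beta'>0$ and a pairwise encryption scheme with $O(\log n)$-bit keys that is $(c,n^{\beta'\log n},n^{-\beta'\log n})$-secure for all sufficiently large $n$. Its algorithms run in polynomial time given a public advice string that depends only on $n$. A uniformly random string is valid advice with probability at least $1-1/n$.
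\end{theorem}

The circuit size in Theorem~\ref{thm:strong} is the best possible up to the value of $\beta'$. Indeed, every pairwise encryption scheme with $O(\log n)$-bit keys can be broken in time $n^{O(\log n)}$ (Proposition~\ref{prop:attack}).

\subsubsection{Private simultaneous messages and secret sharing}

The case $c=2$ answers the question of~\cite{ABIKN23} for both primitives. The definitions are recalled in Section~\ref{sec:apps}.

\begin{corollary}\label{cor:psm}
Assume Hypothesis~\ref{hyp:pc}. Every $f:[n]\times[n]\to\{0,1\}$ has a polynomial-time PSM protocol with public information that has $O(\log n)$-bit messages, perfect correctness, and negligible security error against polynomial-size circuits.
\end{corollary}

\begin{corollary}\label{cor:ss}
Assume Hypothesis~\ref{hyp:pc}. Every forbidden-graph access structure on $n$ parties has a polynomial-time scheme with public information for sharing one bit that has $O(\log n)$-bit shares, perfect correctness, and negligible security error against polynomial-size circuits.
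\end{corollary}

Under Hypothesis~\ref{hyp:spch}, and with the advice of Theorem~\ref{thm:strong}, both corollaries hold with error $n^{-\Omega(\log n)}$ against circuits of size $n^{\Omega(\log n)}$.

\subsection{Techniques}

As in~\cite{ABIKN23}, we publish a large random-looking table for each pair of parties. Party $x$ holds a pointer $u_x$, and the pair $\{x,y\}$ reads entry $(u_x,u_y)$ of its table. These entries come from a planted clique, so they are all equal to a known value. Flipping an entire table therefore encrypts one bit.

Our new ingredient is a second, linear layer. Party $x$ also holds a random vector $w_x\in\F_2^{O(\log n)}$, and the table of $\{x,y\}$ is flipped once more according to
\[
L_{xy}=\langle a_{xy},w_x\rangle+\langle a_{yx},w_y\rangle ,
\]
where the vectors $a_{xy}$ are public. On its own this mask is broken by Gaussian elimination. However, if every party uses different vectors, then the mask bits among any $K$ parties are \emph{exactly} uniform, with $K$ as large as $\log n$. Thus an adversary learns nothing from the tables among any $K$ parties.

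It remains to show that attacks involving many parties have negligible advantage. Suppose that an adversary has advantage $\eps$. We turn it into a planted clique detector in two steps.

First, we take an instance with $n^2$ candidate copies of every party, and average the adversary's advantage over random choices of one copy per party. If a clique is planted, the average still has expectation about $\eps$. If not, then the mask makes two choices uncorrelated unless they share more than $K$ uncorrupted copies, so the average has second moment at most $n^{-K}$. Thresholding it gives a test that accepts planted instances with a small probability $\gamma$, and accepts uniform instances with a far smaller one. Such a test can afford to guess the pointers of the corrupted parties, which is why our assumption needs no hints.

Second, we amplify this test. Following Hirahara and Shimizu~\cite{HS23,HS24}, we embed the input graph at random into much larger tables. An entropy argument shows that the test accepts with probability at least $\gamma/2$ for \emph{most} planted graphs, so repeating it $O(1/\gamma)$ times gives constant advantage. The sizes of the instances do not depend on $\eps$. Only the running time of the reduction does, and this is what allows one key length to work for all adversaries.

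\subsection{Discussion and Open Questions}

We have not optimized constants. For $c=2$, the keys in Theorem~\ref{thm:main} have at most $(\lceil4/\delta\rceil+8)\log n+O(1)$ bits. With inverse-polynomial error, \cite{ABIKN23} obtain PSM messages of $(2+o(1))\log n$ bits up to an arbitrarily small loss in the constant, and half that for most functions. We do not know whether these constants are compatible with negligible error.

Our deterministic construction of the vectors $a_{xy}$ only achieves a slowly growing $K$. This suffices for Theorem~\ref{thm:main}. An explicit construction with $K=\Omega(\log n)$ would remove the advice from Theorem~\ref{thm:strong}.

Finally, it would be interesting to extend the results to PSM with three or more senders while assuming hardness only for graphs, rather than for hypergraphs.

\subsection{Other Related Works}

\paragraph{PSM and Forbidden Graphs.}
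With information-theoretic security, every $f$ has a PSM protocol with $O(\sqrt n)$-bit messages~\cite{BIKK14}, and every forbidden-graph structure has a scheme with shares of size $n^{o(1)}$~\cite{LVW17}. We know of no information-theoretic construction of size $O(\log n)$ for either task. The model with public information, and the use of planted graphs in it, are due to~\cite{ABIKN23}. Bogdanov et al.~\cite{BJRZ24} give low-degree evidence for the assumption used there and extend the applications to hypergraphs.

\paragraph{Hardness Amplification for Planted Clique.}
Hirahara and Shimizu~\cite{HS23,HS24} prove that many forms of the planted clique conjecture are equivalent, including the search version with non-negligible success probability. Our Lemma~\ref{lem:amplify} adapts their amplification by random embedding, and we include a proof for our distribution.

The work closest in spirit to our security proof is by Nagda and Raghavendra~\cite{NR25}. Assuming the planted clique hypothesis, they show that efficient algorithms cannot beat the advantage of low-degree polynomials. They also construct, for each constant $t$, a samplable planted distribution with advantage $n^{-t}$. We too remove the low-order correlations and then amplify. Our mask removes them exactly, up to an unbounded order, with a single polynomial-time sampler.

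\subsection*{Preliminaries and Notation}

Logarithms are in base two, while entropy and Kullback--Leibler divergence $\KL$ are measured in nats. Randomized algorithms may draw uniform elements of $[t]$ for any $t$. We fix $\delta\in(0,\frac12)$ and an integer $c\ge1$, and hidden constants may depend on both. Throughout, $n$ is sufficiently large and
\[
M=n^{\lceil4/\delta\rceil},\qquad \kappa=\lceil M^\delta\rceil\ge n^4,\qquad \cI=[n]\times[n^2],\qquad m=|\cI|=n^3 .
\]
For a graph $\Gamma$ we write $\Gamma(v,v')=0$ if $\{v,v'\}$ \emph{is} an edge and $\Gamma(v,v')=1$ otherwise.

A \emph{table system} $Y$ on an index set $I$ has a matrix $Y_{ij}\in\F_2^{M\times M}$ for every pair of distinct $i,j\in I$, where $Y_{ji}$ is the transpose of $Y_{ij}$. If $Z$ assigns a bit to every unordered pair, then $Y\oplus Z$ is obtained by adding $Z_{ij}$ to all entries of $Y_{ij}$.

\section{Randomized Embedding}\label{sec:embed}

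The following map from graphs to table systems is used both in our scheme and in its analysis.

\begin{framed}
\noindent\textbf{Randomized Embedding $\Emb$}\\
\textbf{Input:} A graph $\Gamma$ on $[M]$.\\
\textbf{Output:} A table system $Y$ on $\cI$.
\begin{enumerate}
\item Choose a uniformly random partition $(V_i)_{i\in\cI}$ of $[M]$ into $m$ parts of size $M/m$.
\item For each $i\in\cI$, independently choose a uniformly random injection $\phi_i:V_i\to[M]$.
\item For all $i\ne j$, $v\in V_i$ and $v'\in V_j$, set $Y_{ij}(\phi_i(v),\phi_j(v'))=\Gamma(v,v')$.
\item Fill all remaining entries with independent uniform bits.
\end{enumerate}
\end{framed}

\subsection{The Two Distributions}

If $\Gamma\sim\cG(M,\frac12)$, then $\Emb(\Gamma)$ has the uniform distribution on table systems, which we denote by $\cU$.

Let $\cP$ be the distribution of $Y=\Emb(\Gamma)$ for $\Gamma\sim\cG(M,\frac12,\kappa)$. Write $Q$ for the planted clique and $R=(Q,(V_i),(\phi_i))$, and set
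\[
P_i=\phi_i(Q\cap V_i),\qquad P=(P_i)_{i\in\cI}.
\]
Given $R$, each table $Y_{ij}$ is zero on $P_i\times P_j$. We call all other entries \emph{free}; they are independent uniform bits. In particular, the law of $Y$ given $R$ depends only on $P$.

For each $i$, independently choose a \emph{pointer} $u_i$ uniformly from $P_i$, or uniformly from $[M]$ if $P_i$ is empty. For a map $\iota:[n]\to[n^2]$, define a table system and pointers indexed by $[n]$ by
\[
Y^\iota_{xy}=Y_{(x,\iota(x)),(y,\iota(y))},\qquad u^\iota_x=u_{(x,\iota(x))}.
\]
We write $\mathbf 1$ for the map with constant value $1$.

\begin{observation}\label{obs:basic}
In the planted case:
\begin{enumerate}
\item[(a)] the law of $(Y^\iota,u^\iota)$ is the same for all $\iota$;
\item[(b)] the pointers are independent and uniform in $[M]$;
\item[(c)] $\Pr[P_i=\emptyset]\le e^{-n}$ for each $i$.
\end{enumerate}
\end{observation}

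\begin{proof}
The construction is symmetric under permutations of $\cI$, which gives (a). Given $Q$ and the partition, the sets $P_i$ are independent uniform subsets of $[M]$ of prescribed sizes, which gives (b). For (c), the probability that $Q$ misses $V_i$ is at most $(1-1/m)^\kappa\le e^{-n}$.
\end{proof}

\subsection{Amplifying a One-Sided Test}

We next show that a test for $\cP$ is useful even if it rarely accepts, provided that it accepts $\cU$ much more rarely.

\begin{lemma}[Amplification]\label{lem:amplify}
Let $e^{-m/200}\le\gamma\le1$. Suppose that a randomized test $A$ accepts $\cP$ with probability at least $\gamma$ and accepts $\cU$ with probability at most $\gamma/100$. On input $\Gamma$, run $A(\Emb(\Gamma))$ independently $\lceil6/\gamma\rceil$ times, and accept if some run accepts. This algorithm accepts $\cG(M,\frac12,\kappa)$ with probability at least $0.85$, and accepts $\cG(M,\frac12)$ with probability at most $0.07$.
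\end{lemma}

We use the following standard form of Shearer's inequality, proved in Appendix~\ref{app:deferred}.

\begin{lemma}\label{lem:shearer}
Let $\nu$ be a distribution on $\{0,1\}^N$. Let $S\subseteq[N]$ be a random set with $\Pr[j\in S]\le\theta$ for all $j$, and let $\nu_S$ be the marginal of $\nu$ on $S$. Then $\E_S\KL(\nu_S\,\|\,\unif)\le\theta\KL(\nu\,\|\,\unif)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:amplify}]
For $\cG(M,\frac12)$, a union bound gives acceptance probability at most $\lceil6/\gamma\rceil\gamma/100\le0.07$.

Now consider a single run on a planted graph $\Gamma$, and let $\cA$ be the event that it accepts. We will show that conditioning on $\cA$ barely changes the law of $\Gamma$.

The event $\cA$ depends only on $Y$ and on the coins of $A$. Hence $R$ is independent of $(Y,\cA)$ given $P$. Moreover, the law of $P$ given $Q$ is the same for every $Q$. It follows that $Q$ is independent of $\cA$.

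Let $\nu_P$ be the law of the free entries of $Y$ given $P$ and $\cA$. Given $P$ alone they are uniform, so the chain rule yields
\begin{equation}\label{eq:total}
\E_{P\mid\cA}\KL(\nu_P\,\|\,\unif)\le\KL\big((P,Y)\mid\cA\ \big\|\ (P,Y)\big)\le\ln(1/\gamma).
\end{equation}

Let $S=S(R)$ be the set of free entries that are copied from $\Gamma$. Given $R$ and $\cA$, the graph $\Gamma$ consists of three parts:
\begin{itemize}
\item the clique on $Q$;
\item the other pairs that join different parts $V_i$, which are copies of the entries in $S$ and have law $(\nu_P)_S$;
\item the other pairs inside a part, which are independent uniform bits.
\end{itemize}
Therefore $\KL(\Gamma\mid R,\cA\ \|\ \Gamma\mid Q)=\KL((\nu_P)_S\,\|\,\unif)$.

Given $P$ and $\cA$, the image $\phi_i(V_i)$ is a uniformly random superset of $P_i$ of size $M/m$. It contains any fixed $p\notin P_i$ with probability at most $1/m$. A free entry $(p,p')$ of $Y_{ij}$ has $p\notin P_i$ or $p'\notin P_j$, so it lies in $S$ with probability at most $1/m$.

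Since $Q$ is independent of $\cA$, the law of $\Gamma$ is the average of the laws $\Gamma\mid Q$ over $R\mid\cA$. By joint convexity of $\KL$, Lemma~\ref{lem:shearer} and~\eqref{eq:total},
\[
\KL(\Gamma\mid\cA\ \|\ \Gamma)\le\E_{R\mid\cA}\KL\big((\nu_P)_S\,\|\,\unif\big)\le\frac{\ln(1/\gamma)}{m}\le\frac1{200}.
\]
By Pinsker's inequality, the two laws are within total variation distance $1/20$.

Let $B$ be the set of graphs with $\Pr[\cA\mid\Gamma]\le\Pr[\cA]/2$. Then $\Pr[B\mid\cA]\le\Pr[B]/2$, and so $\Pr[B]\le1/10$. For $\Gamma\notin B$, all runs reject with probability at most $(1-\gamma/2)^{6/\gamma}\le e^{-3}<0.05$. The algorithm thus accepts with probability at least $0.85$.
\end{proof}

\section{Pairwise Encryption}\label{sec:scheme}

In this section we construct the scheme and prove Theorems~\ref{thm:main} and~\ref{thm:strong}.

\subsection{Linear Masks}\label{subsec:masks}

A \emph{labeling} assigns a vector $a_{xy}\in\F_2^d$ to every \emph{ordered} pair of distinct parties. It is \emph{$(c,K)$-independent} if the following holds. Let $C\subseteq[n]$ have size at most $c$. Let $H$ be a nonempty set of unordered pairs, none of them inside $C$, that touches at most $K$ parties outside $C$. Then
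\[
\sum_{y:\{x,y\}\in H}a_{xy}\ne0\qquad\text{for some }x\notin C .
\]
For independent uniform $w_1,\dots,w_n\in\F_2^d$, the \emph{mask} $L$ is given by $L_{xy}=\langle a_{xy},w_x\rangle+\langle a_{yx},w_y\rangle$.

\begin{observation}\label{obs:mask}
Let the labeling be $(c,K)$-independent, and let $C,J$ be disjoint sets with $|C|\le c$ and $|J|\le K$. Conditioned on any value of $(w_x)_{x\in C}$, the bits $L_{xy}$ for the pairs inside $J\cup C$ but not inside $C$ are independent and uniform.
\end{observation}

\begin{proof}
For any nonempty set $H$ of such pairs,
\[
\sum_{\{x,y\}\in H}L_{xy}=\sum_x\Big\langle\sum_{y:\{x,y\}\in H}a_{xy},\,w_x\Big\rangle .
\]
This is a nonconstant affine function of $(w_x)_{x\in J}$, so it is unbiased. Bits all of whose nonempty parities are unbiased are jointly uniform.
\end{proof}

Labelings of logarithmic dimension exist by the next two lemmas, whose proofs are in Appendix~\ref{app:deferred}.

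\begin{lemma}\label{lem:random}
Let $d=\lceil(c+3)\log n\rceil+2c+1$. A uniformly random labeling is $(c,\lfloor\log n\rfloor)$-independent with probability at least $1-1/n$.
\end{lemma}

\begin{lemma}\label{lem:explicit}
There is a deterministic $\poly(n)$-time algorithm that outputs a $(c,K(n))$-independent labeling with $d\le2(c+2)\log n$, where $K(n)\to\infty$.
\end{lemma}

\subsection{The Scheme}

Fix a public labeling.

\begin{framed}
\noindent\textbf{Pairwise Encryption}\\
\textbf{Input:} A bit $\mu_{xy}$ for every unordered pair of parties.\\
\textbf{Output:} Public information $\pub$ and keys $\key_1,\dots,\key_n$.
\begin{enumerate}
\item Sample $\Gamma\sim\cG(M,\frac12,\kappa)$, $Y=\Emb(\Gamma)$ and the pointers $u$. Let $G=Y^{\mathbf 1}$.
\item If $P_{(x,1)}=\emptyset$ for some $x\in[n]$, replace $G$ by the all-zero table system.
\item Sample $w_1,\dots,w_n\in\F_2^d$ and compute the mask $L$.
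\item Output $\pub=G\oplus L\oplus\mu$ and $\key_x=(u^{\mathbf 1}_x,w_x)$.
\end{enumerate}
\textbf{Decryption:} Parties $x$ and $y$ compute $L_{xy}$ and output $\pub_{xy}(u^{\mathbf 1}_x,u^{\mathbf 1}_y)+L_{xy}$.
\end{framed}

We always have $G_{xy}(u^{\mathbf 1}_x,u^{\mathbf 1}_y)=0$, so decryption is perfectly correct. Both algorithms run in time $\poly(n)$, and each key has $\lceil\log M\rceil+d$ bits.

\subsection{Security}

The following unconditional reduction is the core of the paper.

\begin{lemma}[Security]\label{lem:security}
Suppose that the labeling is $(c,K)$-independent with $d=O(\log n)$, and that
\[
\max\big\{150\,(M^cn^{-K})^{1/3},\ 2^{-n/2}\big\}\le\eps\le1 .
\]
If the scheme is not $(c,s,\eps)$-secure, then a circuit of size $s\cdot(n/\eps)^{O(1)}$ detects $\delta$-cliques on $M$ vertices.
\end{lemma}

\begin{proof}
Let $D$ be a circuit of size $s$ that distinguishes $\Enc(\mu)$ from $\Enc(\mu')$ with advantage more than $\eps$, given the keys of a coalition $C$. By Observation~\ref{obs:basic}(c), omitting Step 2 of the scheme changes each of the two distributions by at most $ne^{-n}\le\eps/4$. We omit it from now on. The advantage remains at least $\eps/2$.

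Let $U$ assign independent uniform bits to the pairs not inside $C$, and zero to the pairs inside $C$. Then $\mu\oplus U$ and $\mu'\oplus U$ have the same law. After possibly exchanging $\mu$ and $\mu'$, the circuit $D$ therefore distinguishes $\Enc(\mu)$ from $\Enc(\mu\oplus U)$ with advantage at least $\alpha:=\eps/4$.

The keys of $C$ have the same law in these two experiments. By averaging, there are values $(u^*_x,w^*_x)_{x\in C}$ such that the advantage conditioned on these keys is at least $\alpha$. In the rest of the proof, $L$ denotes the mask conditioned on $w_x=w_x^*$ for all $x\in C$. For a table system $X$ on $[n]$, let $D^*(X)$ be the output of $D$ on public information $X\oplus\mu$ and the fixed keys. Define
\[
F(X)=\E_{L,U}\big[D^*(X\oplus L)-D^*(X\oplus L\oplus U)\big]\in[-1,1].
\]
Let $\cE$ be the event that $u_{(x,1)}=u^*_x$ for all $x\in C$. Our choice of the keys says that
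\begin{equation}\label{eq:adv}
\big|\E_{\cP}[F(Y^{\mathbf 1})\mid\cE]\big|\ge\alpha .
\end{equation}

Choose $\iota:[n]\to[n^2]$ by setting $\iota(x)=1$ for $x\in C$ and drawing all other values independently and uniformly. The statistic that we will test is
\[
\bar F(Y)=\E_\iota F(Y^\iota).
\]

\medskip\noindent\textbf{Completeness:} Every $\iota$ that can be chosen equals $1$ on $C$. Hence, by Observation~\ref{obs:basic}(a), the law of $Y^\iota$ given $\cE$ does not depend on $\iota$. So~\eqref{eq:adv} gives $|\E_{\cP}[\bar F\mid\cE]|\ge\alpha$. Since $|\bar F|\le1$, it follows that $\Pr_{\cP}[|\bar F|\ge\alpha/2\mid\cE]\ge\alpha/2$. By Observation~\ref{obs:basic}(b) we have $\Pr[\cE]\ge M^{-c}$, and thus
\begin{equation}\label{eq:complete}
\Pr_{Y\sim\cP}\big[|\bar F(Y)|\ge\alpha/2\big]\ge\frac{\alpha}{2M^c}.
\end{equation}

\medskip\noindent\textbf{Soundness:} Let $X$ be a uniform table system on $[n]$, and let $J\subseteq[n]\setminus C$ have size at most $K$. We use a subscript $J\cup C$ for the restriction to the pairs inside $J\cup C$. We claim that
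\begin{equation}\label{eq:degenerate}
\E[F(X)\mid X_{J\cup C}]=0 .
\end{equation}
Define $\psi$ by $\psi(X_{J\cup C})=\E[D^*(X)\mid X_{J\cup C}]$. Flipping a uniform table leaves it uniform, so for every fixed $Z$,
\[
\E[D^*(X\oplus Z)\mid X_{J\cup C}]=\psi(X_{J\cup C}\oplus Z_{J\cup C}).
\]
Now $L_{J\cup C}$ and $(L\oplus U)_{J\cup C}$ have the same law. On the pairs inside $C$ they take the same fixed value, and on the other pairs both are uniform by Observation~\ref{obs:mask}. This proves~\eqref{eq:degenerate}.

Next let $Y\sim\cU$, fix two choices $\iota,\iota'$, and let $J=\{x\notin C:\iota(x)=\iota'(x)\}$. The systems $Y^\iota$ and $Y^{\iota'}$ share exactly the tables inside $J\cup C$, and are independent given these tables. If $|J|\le K$, then~\eqref{eq:degenerate} implies $\E[F(Y^\iota)F(Y^{\iota'})]=0$. Otherwise this expectation is at most $1$. For independent random $\iota,\iota'$, each $x\notin C$ belongs to $J$ independently with probability $n^{-2}$. Consequently,
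\begin{equation}\label{eq:sound}
\E_{Y\sim\cU}\big[\bar F(Y)^2\big]\le\Pr[|J|>K]\le\binom{n}{K+1}n^{-2(K+1)}\le n^{-K}.
\end{equation}

\medskip\noindent\textbf{The test:} Let $\gamma=\alpha/(4M^c)$. On input $Y$, the test $A$ averages $r=\lceil128\alpha^{-2}\ln(400/\gamma)\rceil$ independent samples of
\[
D^*(Y^\iota\oplus L)-D^*(Y^\iota\oplus L\oplus U),
\]
and accepts if the average has absolute value at least $\alpha/4$. By Hoeffding's inequality, the average is within $\alpha/8$ of $\bar F(Y)$ except with probability $\gamma/200$.

By~\eqref{eq:complete}, the test accepts $\cP$ with probability at least $\frac12\cdot\frac{\alpha}{2M^c}=\gamma$. By~\eqref{eq:sound} and Markov's inequality, it accepts $\cU$ with probability at most
\[
\frac{\gamma}{200}+\frac{64\,n^{-K}}{\alpha^2}\le\frac{\gamma}{100}.
\]
The last inequality is equivalent to $\alpha^3\ge51200\,M^cn^{-K}$, which holds because $(150/4)^3>51200$.

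Since $\eps\ge2^{-n/2}$, we have $\ln(1/\gamma)=O(n)\le m/200$, so Lemma~\ref{lem:amplify} applies. The two error probabilities of the resulting algorithm sum to at most $0.22$. We may therefore fix all its random choices so that both errors are below $1/3$. The algorithm evaluates $D$ at most $2r\lceil6/\gamma\rceil=(n/\eps)^{O(1)}$ times, and its remaining work is also $(n/\eps)^{O(1)}$. This gives the required circuit.
\end{proof}

Our two theorems follow by choosing the labeling.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta$ from Hypothesis~\ref{hyp:pc} and the labeling from Lemma~\ref{lem:explicit}. The keys have $O(\log n)$ bits. Fix a constant $t$. Since $K(n)\to\infty$ and $M^c=n^{O(1)}$, the value $\eps=n^{-t}$ satisfies the condition of Lemma~\ref{lem:security} for all large $n$. If the scheme failed to be $(c,n^t,n^{-t})$-secure for infinitely many $n$, then circuits of size $M^{O(t+1)}$ would detect $\delta$-cliques for infinitely many $M$. This contradicts the hypothesis.
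\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Take $\delta$ and $\beta$ from Hypothesis~\ref{hyp:spch}. The advice is a $(c,\lfloor\log n\rfloor)$-independent labeling, as given by Lemma~\ref{lem:random}. For $\beta'<1/3$, the value $\eps=n^{-\beta'\log n}$ satisfies the condition of Lemma~\ref{lem:security} for all large $n$. With $s=1/\eps$, the lemma turns any violation of security into a detector of size $n^{O(\beta'\log n)}$. This is less than $M^{\beta\log M}$ when $\beta'$ is a sufficiently small constant.
\end{proof}

\subsection{Optimality of the Quasi-Polynomial Bound}

The usual exhaustive search over logarithmically many parties breaks every scheme of this kind.

\begin{proposition}\label{prop:attack}
Consider a pairwise encryption scheme with polynomial-size public information, polynomial-size decryption circuits, and $\ell$-bit keys, where $2\ell+3\le n$. Then it is not $(0,\,2^{O(\ell^2)}\poly(n),\,1/2)$-secure.
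\end{proposition}

\begin{proof}
Let $h=2\ell+3$, so that $\binom h2=h\ell+h$. For a message $\mu$, let $D_\mu$ accept $\pub$ if there are keys for the parties $1,\dots,h$ under which every pair among them decrypts to its bit of $\mu$. This circuit has size $2^{h\ell}\poly(n)$, and it always accepts $\Enc(\mu)$.

A fixed $\pub$ admits at most $2^{h\ell}$ patterns of decrypted bits on these pairs. So for uniformly random $\mu$, the circuit $D_\mu$ accepts $\Enc(0)$ with probability at most $2^{-h}\le1/8$. Hence some $D_\mu$ distinguishes $\Enc(\mu)$ from $\Enc(0)$ with advantage at least $7/8$.
\end{proof}

\section{Applications}\label{sec:apps}

Both applications use pairwise encryption with $c=2$, in the manner of the planted-graph constructions of~\cite{ABIKN23}. They preserve the security error, so they apply equally to Theorem~\ref{thm:main} and to Theorem~\ref{thm:strong}.

\subsection{Private Simultaneous Messages}

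In a PSM protocol with public information, a setup algorithm is given the truth table of $f$. It outputs a public string and private strings for Alice and Bob. Each of them then sends one message, computed from their input and private string. The referee must recover $f(x,y)$ from the public string and the two messages. Security requires a polynomial-time simulator that, for all inputs $x,y$, produces from $f(x,y)$ a view indistinguishable from that of the referee.

\begin{proof}[Proof of Corollary~\ref{cor:psm}]
We use pairwise encryption for $2n$ parties. The setup chooses uniformly random bijections $\pi:[n]\to[n]$ and $\sigma:[n]\to\{n+1,\dots,2n\}$. It sets $\mu_{\pi(x)\sigma(y)}=f(x,y)$ for all $x,y$, sets the other bits of $\mu$ to zero, and runs $\Enc(\mu)$. It publishes $\pub$, gives $\pi$ and the first $n$ keys to Alice, and gives $\sigma$ and the last $n$ keys to Bob.

Alice sends $i=\pi(x)$ and $\key_i$, and Bob sends $j=\sigma(y)$ and $\key_j$. These messages have $O(\log n)$ bits, and the referee decrypts $\mu_{ij}=f(x,y)$.

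Given $b=f(x,y)$, the simulator chooses $i\in[n]$ and $j\in\{n+1,\dots,2n\}$ uniformly. It encrypts the message all of whose bits equal $b$, and outputs $(\pub,i,\key_i,j,\key_j)$. The pair $(i,j)$ has the same law as in the protocol. For each fixed $\pi$ and $\sigma$, the real and simulated messages agree on the only pair inside $C=\{i,j\}$. The two views are therefore indistinguishable by the security of the encryption scheme, and averaging over $\pi$ and $\sigma$ completes the proof.
\end{proof}

\subsection{Forbidden-Graph Secret Sharing}

A graph on $[n]$ defines a forbidden-graph access structure, whose authorized sets are the edges and all sets of size at least three. The dealer outputs a public string and one share for each party. Every authorized set must recover the secret bit. For every other set, the public string together with the set's shares must be indistinguishable between the two secrets.

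\begin{proof}[Proof of Corollary~\ref{cor:ss}]
To share $b$, set $\mu_{xy}=b$ on the edges and $\mu_{xy}=0$ on the non-edges. Run $\Enc(\mu)$ and publish $\pub$. Party $x$ receives $\key_x$, together with its share in an independent $3$-out-of-$n$ Shamir sharing~\cite{Sha79} of $b$ over a field of size $O(n)$. The shares have $O(\log n)$ bits.

An edge recovers $b$ by decryption, and any three parties recover it by interpolation. An unauthorized set $C$ has at most two members and contains no edge. Its Shamir shares are uniform and independent of the rest of its view. The messages $\mu$ for $b=0$ and $b=1$ agree on the pairs inside $C$, so the two views are indistinguishable.
\end{proof}

\appendix

\section{Deferred proofs from Sections~\ref{sec:embed} and~\ref{subsec:masks}}\label{app:deferred}

\begin{proof}[Proof of Lemma~\ref{lem:shearer}]
Let $X\sim\nu$ and put $\Delta_j=\ln2-\mathrm{H}(X_j\mid X_1,\dots,X_{j-1})\ge0$, where $\mathrm H$ denotes entropy. Then $\KL(\nu\,\|\,\unif)=\sum_j\Delta_j$. Conditioning on more variables cannot increase entropy, so for every fixed $S$,
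\[
\KL(\nu_S\,\|\,\unif)=\sum_{j\in S}\big(\ln2-\mathrm{H}(X_j\mid X_{S\cap[j-1]})\big)\le\sum_{j\in S}\Delta_j .
\]
Taking the expectation over $S$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Fix $C$ and $H$ as in the definition of independence. Let $J$ be the set of parties outside $C$ touched by $H$, and let $j=|J|$, so that $1\le j\le\log n$. For $x\in J$, the sums $\sum_{y:\{x,y\}\in H}a_{xy}$ are nonempty and involve disjoint sets of labels. They all vanish with probability $2^{-dj}$.

There are at most $(2n)^c$ choices for $C$, at most $n^j$ choices for $J$, and at most $2^{j(j+c)}\le(2^cn)^j$ choices for $H$. Since $2^d\ge2^{2c+1}n^{c+3}$, the failure probability is at most
\[
(2n)^c\sum_{j\ge1}\big(2^cn^22^{-d}\big)^j\le(2n)^c\cdot2\cdot(2n)^{-c-1}=\frac1n. \qedhere
\]
\end{proof}

A random labeling fails with inverse-polynomial probability, which is too much for Theorem~\ref{thm:main}. Applebaum and Kachlon~\cite{AK19} met the same difficulty when sampling expanders, and overcame it with graphs defined by polynomials. We take a similar route, using a dimension count in the style of Bukh~\cite{Buk15}.

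\begin{proof}[Proof of Lemma~\ref{lem:explicit}]
First fix $K\ge1$. Let $g_1,\dots,g_{c+2}$ be bivariate polynomials of degree less than $K+c$ in each variable, whose coefficients are distinct indeterminates. Let $\Theta$ be the set of these indeterminates.

A \emph{pattern} is a graph $H$ on $[v]$, where $v\le K+c$, together with a nonempty set $J\subseteq[v]$ of non-isolated vertices such that $v\le|J|+c$. There are finitely many patterns. For each pattern, define the following elements of $\F_2[\Theta,z_1,\dots,z_v]$:
\[
E_{x,i}=\sum_{y:\{x,y\}\in H}g_i(z_x,z_y)\quad(x\in J,\ i\in[c+2]),\qquad \Pi=\prod_{x<y}(z_x-z_y).
\]

We claim that the equations $E_{x,i}=0$ have no solution $z$ with distinct coordinates over the algebraic closure of $\F_2(\Theta)$. Suppose that $z$ is such a solution, and view the $E_{x,i}$ as linear forms in the coefficients $\Theta$ over the field $\F_2(z)$. By interpolation on the grid $\{z_1,\dots,z_v\}^2$, the forms $g_i(z_x,z_y)$ are linearly independent. The $E_{x,i}$ are sums of disjoint nonempty sets of these forms, so they are independent as well.

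We can therefore solve the equations for $(c+2)|J|$ of the elements of $\Theta$, in terms of $z$ and the others. It follows that $\F_2(z,\Theta)$ has transcendence degree at most
\[
v+|\Theta|-(c+2)|J|<|\Theta|
\]
over $\F_2$, where we used $v\le|J|+c<(c+2)|J|$. This contradicts the algebraic independence of $\Theta$ and proves the claim.

By Hilbert's Nullstellensatz over $\F_2(\Theta)$, and after clearing denominators, every pattern admits an identity
\begin{equation}\label{eq:null}
\rho(\Theta)\,\Pi^t=\sum_{x,i}q_{x,i}E_{x,i},
\end{equation}
with $0\ne\rho\in\F_2[\Theta]$, $t\ge0$ and $q_{x,i}\in\F_2[\Theta,z]$. Choose a finite field $\F_{2^e}$ and values $\theta$ for $\Theta$ in it such that $\rho(\theta)\neq0$ for all patterns. This is possible as soon as $2^e$ exceeds the sum of the degrees of the polynomials $\rho$.

Let $\F_q$ be any extension of $\F_{2^e}$ with $q\ge n$, and let $\xi_1,\dots,\xi_n\in\F_q$ be distinct. Substitute $\theta$ for $\Theta$, and define
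\[
a_{xy}=\big(g_1(\xi_x,\xi_y),\dots,g_{c+2}(\xi_x,\xi_y)\big)\in\F_q^{\,c+2}\cong\F_2^{(c+2)\log q}.
\]
Any $C$ and $H$ as in the definition of independence give a pattern on the parties touched by $H$, with $J$ the set of those outside $C$. Evaluate~\eqref{eq:null} at $\theta$ and the corresponding $\xi_x$. The left side is nonzero, so some $E_{x,i}$ with $x\in J$ is nonzero. Hence the labeling is $(c,K)$-independent.

It remains to make the construction algorithmic. The identities~\eqref{eq:null}, the integer $e$ written in unary, and the values $\theta$ form a finite certificate that can be checked. Exhaustive search finds one in time depending only on $K$. On input $n$, run these searches for $K=1,2,\dots$ in turn, for a total of $\lfloor\log n\rfloor$ steps. Let $K(n)$ be the last value whose search has finished. If there is none, set $K(n)=0$ and output the zero labeling. Since every search terminates, $K(n)\to\infty$.

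The certificate found has $e\le\log n$, so $\F_{2^e}$ has an extension $\F_q$ with $n\le q\le n^2$. This field and an embedding of $\F_{2^e}$ in it can be found by exhaustive search in time $\poly(n)$. The labels can then be computed in time $\poly(n)$, and they have dimension $(c+2)\log q\le2(c+2)\log n$.
\end{proof}

\end{document}
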